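# The best combination of biomarkers in three-class ROC analysis: a Neyman–Pearson lemma for the VUS, with interval estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** With two diagnostic classes, the Neyman–Pearson lemma identifies the best way to merge several biomarkers into one score. With three ordered classes, accuracy is measured by the volume under the ROC surface (VUS), and the best score has been known only under a monotone likelihood ratio condition. We solve the problem for arbitrary class distributions. A score of positive VUS is optimal if and only if it sends each subject to a position where that subject's expected placement value is largest. An optimal score always exists, its ROC surface is unique, and it can be approximated to any accuracy by concave programming. The key is an inequality of Brunn–Minkowski type for the VUS, whose four-class analogue is false. For normal classes with a common covariance matrix and non-collinear means, no linear combination is optimal, and no continuous one is. We also construct an estimated score with second-order regret, and a likelihood-ratio confidence interval for the largest attainable VUS.

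*Key words:* Biomarker combination; Brunn–Minkowski inequality; Empirical likelihood; Neyman–Pearson lemma; ROC surface; VUS.

## 1. Introduction

Reducing several measurements to one diagnostic score is an old problem of medical statistics. For two classes it has a complete solution: the likelihood ratio has the highest ROC curve among all scores (McIntosh and Pepe, 2002). This fact tells the analyst what to estimate. It also makes the best attainable accuracy a tractable parameter, for which confidence intervals can be built (Williamson and others, 2023).

Many diseases have three ordered stages. Let $X$ be the measurements on a subject, with law $P_d$ in class $d=1,2,3$. Let $T$ be a score computed from $X$, and let $T_1,T_2,T_3$ be its values on independent subjects from the three classes. Thresholds $t_1<t_2$ give the true class fractions
$$\theta_1=\Pr(T_1\le t_1),\qquad \theta_2=\Pr(t_1<T_2\le t_2),\qquad \theta_3=\Pr(T_3>t_2).$$
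These triples trace the ROC surface, whose volume is (Nakas and Yiannoutsos, 2004)
$$\gamma(T)=\Pr(T_1<T_2<T_3).$$

For a given score, To, Adimari and Chiogna (2023) obtain empirical likelihood intervals and regions for these quantities. In their application, individual genes discriminate poorly. They therefore combine three genes linearly, by maximizing the estimated VUS, and then regard the combination as fixed. Two questions lie behind such an analysis: which combination is best, and how large is its VUS?

The biostatistical literature has concentrated on linear combinations. Zhang and Li (2011) maximize the empirical VUS, and Kang and others (2013), Hsu and Chen (2016) and Maiti and others (2019) use more tractable criteria. These methods do not show how much is lost by the restriction to linear scores.

Unrestricted scores have been studied as a ranking problem. Clémençon, Robbiano and Vayatis (2013) identify the optimal scores when both $dP_2/dP_1$ and $dP_3/dP_2$ are increasing functions of one statistic. That condition confines the pair of likelihood ratios to a curve, and it already fails for normal classes with non-collinear means. Uematsu and Lee (2015) treat sums of pairwise ranking errors, which is a different criterion. Feng and others (2026) study the volume generated by all three-way allocation rules, which need not come from a single score. In combinatorics, Kenyon (2026) uses first-order conditions to maximize the frequency of particular ordered patterns in binary words.

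Thus, outside the monotone case, we know of no characterization of the score that maximizes the VUS, no way to certify that a score is optimal, and no confidence interval for the maximum.

This article supplies all three. The VUS is a cubic, non-concave function of the rule that assigns scores to subjects, so one would expect many local maxima. We show that a natural first-order condition is nevertheless sufficient for global optimality. The reason is that the problem becomes concave once scores are expressed on a suitable scale.

Section 2 states the results, Section 3 works through an example, and Section 4 discusses extensions and limits. All proofs are in the Supplementary Materials that follow.

## 2. The proposal

### 2.1 Placement functions and a Neyman–Pearson lemma for the VUS

Let $P_1,P_2,P_3$ be probability measures on any measurable space. Put $\mu=P_1+P_2+P_3$ and $\eta_d=dP_d/d\mu$. The vector $\eta(x)$ lies in the probability simplex $\Delta\subset\mathbb R^3$, and gives the class probabilities at $x$ under equal priors.

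A *marker* is a real measurable function $T=T(X,U)$, where $U$ is uniform and independent of $X$. "Almost surely" refers to $X\sim\mu/3$. Let $F_d$ be the law of $T_d$, and let $H$ be the distribution function of $(F_1+F_2+F_3)/3$. With a further uniform variable $U'$, the *standardized version* of $T$ is
$$H(T-)+U'\{H(T)-H(T-)\}.$$
It is uniform under $\mu/3$. It preserves the order of $T$ and breaks ties at random, so its VUS is the usual tie-corrected VUS of $T$. We therefore replace any marker with ties by its standardized version, and assume that the $F_d$ have no atoms. Put
$$\gamma^*=\sup_T\gamma(T)\ge 1/6,$$
and call $T$ *optimal* if $\gamma(T)=\gamma^*$.

For a triple $F=(F_1,F_2,F_3)$ of finite signed measures on $\mathbb R$, write
$$V(F)=(F_1\otimes F_2\otimes F_3)\{t_1<t_2<t_3\}.$$
When the measures are positive and atomless, set $a(t)=F_1(-\infty,t)$ and $c(t)=F_3(t,\infty)$, and define the *placement functions*
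$$g_1(t)=\int_t^\infty c\,dF_2,\qquad g_2(t)=a(t)c(t),\qquad g_3(t)=\int_{-\infty}^t a\,dF_2. \tag{2.1}$$
They are continuous on $[-\infty,\infty]$, and $\int g_d\,dF_d=V(F)$ for each $d$. For a marker, $g_d(t)$ is the probability that a class-$d$ subject with score $t$ is correctly ordered with random subjects from the other two classes (compare Wan, 2012).

With $g=(g_1,g_2,g_3)$ computed from $T$, define
$$\varphi(u)=\max_{-\infty\le t\le\infty}u\cdot g(t)\quad(u\in\mathbb R^3),\qquad \Lambda(T)=\int\varphi(\eta)\,d\mu .$$

**Theorem 2.1.** *The following statements hold for all $P_1,P_2,P_3$.*

*(i) A marker $T$ is optimal if and only if $\gamma(T)>0$ and*
$$\eta(X)\cdot g(T)=\max_t\ \eta(X)\cdot g(t)\qquad\text{almost surely}. \tag{2.2}$$

*(ii) Every marker with $\gamma(T)>0$ satisfies*
$$\gamma(T)\ \le\ \gamma^*\ \le\ \frac{\Lambda(T)^3}{27\,\gamma(T)^2}, \tag{2.3}$$
*with equality throughout when $T$ is optimal.*

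*(iii) An optimal marker exists, and it can be taken to depend on $X$ only through $\eta(X)$. All optimal markers have the same ROC surface.*

Section B of the Supplementary Materials contains the proof. Condition (2.2) says that no subject could be better placed, given the scores of everybody else. Its necessity is a first-order calculation, and its sufficiency is the main point. Part (ii) turns any candidate, such as a linear combination, into an upper bound on the VUS of all other markers.

The theorem rests on the following inequality, which has the form of Minkowski's first inequality for convex bodies in three dimensions.

**Lemma 2.2.** *Let $F$ and $F'$ be triples of finite, positive, atomless measures with $V(F)>0$ and $V(F')>0$. Let $g$ be the placement functions of $F$. There is a nondecreasing map $\tau:\mathbb R\to[-\infty,\infty]$ such that*
$$\sum_{d=1}^3\int g_d(\tau(t))\,dF'_d(t)\ \ge\ 3\,V(F)^{2/3}\,V(F')^{1/3}. \tag{2.4}$$

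The lemma is proved in Section A. The map $\tau$ matches the quantiles of the middle score, conditional on the triple being correctly ordered. Quantile matching followed by the arithmetic–geometric mean inequality is borrowed from the classical proof of the Prékopa–Leindler inequality (see Gardner, 2002).

### 2.2 The shape of the optimal marker

When the pair of likelihood ratios has a two-dimensional density, randomization is unnecessary and the marker itself is unique.

**Theorem 2.3.** *Assume that $\eta(X)$ has a density with respect to area on $\Delta$.*

*(i) There is a function $t^*$ on $\Delta$ such that every standardized optimal marker equals $T^*=t^*(\eta(X))$ almost surely. On the interior of $\Delta$, $t^*(u)$ is nonincreasing in $u_1/u_2$ and nondecreasing in $u_3/u_2$.*

*(ii) Let the $P_d$ be normal, with a common nonsingular covariance matrix and non-collinear means. Then the assumption holds, and no continuous function of $X$ is optimal. In particular, the largest VUS of a linear combination is strictly less than $\gamma^*$.*

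The proof, in Section C, also explains the discontinuity. A subject who may belong to class 1 or class 3, but is very unlikely to belong to class 2, is sent towards one end of the scale and never to its middle. As the evidence shifts from class 1 to class 3, the score jumps.

### 2.3 Computing the optimal marker

Suppose that $X$ takes the values $j=1,\dots,J$, with probabilities $p_{dj}$ in class $d$. Fix $K\ge1$. Assign value $j$ to level $k\in\{0,\dots,K+1\}$ with probability $\pi_{jk}$, and let $T_\pi$ be the level plus an independent uniform variable. Put
$$a_k=\sum_j p_{1j}\sum_{l<k}\pi_{jl},\qquad b_k=\sum_jp_{2j}\pi_{jk},\qquad c_k=\sum_jp_{3j}\sum_{l>k}\pi_{jl},$$
$$L(\pi)=\frac1K\sum_{k=1}^K\log(K a_kb_kc_k). \tag{2.5}$$
Up to a constant, $L$ is an average of sums of logarithms of linear functions of $\pi$. It is therefore concave, like the objective of Eisenberg and Gale (1959).

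**Theorem 2.4.** *Every stochastic matrix $\pi$ satisfies $\log\gamma(T_\pi)\ge L(\pi)$, and*
$$\max_\pi L(\pi)\ \ge\ \log\gamma^*-\frac{2+2\log(6K+12)}{K}.$$

See Section D for the proof. A marker with VUS at least $(1-\varepsilon)\gamma^*$ is thus obtained from one concave program with $O(J\varepsilon^{-1}\log\varepsilon^{-1})$ variables. Standard convex optimization methods solve it to the required accuracy in polynomial time.

Multiplying a class distribution by a constant multiplies $V$ by that constant. Hence the same program applies to class measures of any positive total masses.

### 2.4 Estimation, and confidence intervals for the optimal VUS

Let $X_{d1},\dots,X_{dn_d}$, $d=1,2,3$, be independent random samples. Put $n=n_1+n_2+n_3$, and suppose that $n_d/n\to\rho_d>0$. Split each sample into three folds, as equally as possible.

Let $m=\lceil3n^{2/7}\rceil$, and let $\Delta_m$ be the set of points of $\Delta$ whose coordinates are positive multiples of $1/m$. Write $|\cdot|$ for the $\ell^1$ norm. A marker is fitted as follows.

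1. From the first fold, obtain any estimate $\widehat\eta$ of $\eta$, with values in $\Delta$. Let $v(x)$ be a point of $\Delta_m$ nearest to $\widehat\eta(x)$.
2. From the second fold, add up the three classwise empirical distributions of $v(X)$, and add mass $1/n$ at each point of $\Delta_m$. Call the result $\widehat\nu$. Define working class measures $Q_d(u)=u_d\,\widehat\nu(u)$ on $\Delta_m$.
3. Using Theorem 2.4, find a marker $S$ for $(Q_1,Q_2,Q_3)$ whose value of $V$ is at least $1-n^{-4}$ times the maximum.
4. On each line $u_2=\text{constant}$, rearrange $S$ so that it increases with $u_3$, keeping its distribution on that line under $\widehat\nu$. Set $\widehat T=S(v(X),U)$.

Below, $\gamma(\widehat T)$ is the true VUS of the fitted marker on new subjects.

**Theorem 2.5.** *(i) For all $P_1,P_2,P_3$,*
$$\mathbb E\{\gamma^*-\gamma(\widehat T)\}\le C\Big(\mathbb E\int|\widehat\eta-\eta|\,d\mu+n^{-2/7}\Big).$$

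*(ii) Assume that $\eta(X)$ has a bounded density on $\Delta$, and that*
$$\mathbb E\int|\widehat\eta-\eta|\ \mathrm I(|\widehat\eta-\eta|>\delta_n)\,d\mu\le\delta_n^2. \tag{2.6}$$
*Then*
$$\mathbb E\{\gamma^*-\gamma(\widehat T)\}\le C(\delta_n^2+n^{-4/7}).$$

*The constant $C$ depends only on a lower bound for the ratios $n_d/n$ and, in (ii), on the bound for the density.*

Section E gives the proof. By part (i), any $L^1$-consistent estimator of the class probabilities yields an asymptotically optimal marker. Part (ii) is analogous to the fast rates for plug-in classifiers of Audibert and Tsybakov (2007). Condition (2.6) holds, for example, if $\sup_x|\widehat\eta(x)-\eta(x)|\le\delta_n$ outside an event of probability $\delta_n^2/6$. No smoothness of $T^*$ is needed, which matters in view of Theorem 2.3(ii).

To estimate $\gamma^*$, compute the empirical VUS of $\widehat T$ on the third fold. Rotate the folds cyclically, as in cross-fitting (Chernozhukov and others, 2018), and let $\widehat\gamma$ be the mean of the three values.

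Each subject has an empirical placement value. It is the fraction of pairs from the other two classes, in the same evaluation fold, with which the subject is correctly ordered. Let $s_d^2$ be the sample variance of these values in class $d$. We use the likelihood-ratio form that To, Adimari and Chiogna (2023) proposed for a fixed marker:
$$\ell(\gamma)=2n\Big\{\widehat\gamma\log\frac{\widehat\gamma}{\gamma}+(1-\widehat\gamma)\log\frac{1-\widehat\gamma}{1-\gamma}\Big\},\qquad \widehat w=\frac{\widehat\gamma(1-\widehat\gamma)}{\sum_d (n/n_d)s_d^2}.$$

**Theorem 2.6.** *Assume the conditions of Theorem 2.5(ii), with $\delta_n=o(n^{-1/4})$. Let $g^*$ be the placement functions of $T^*$. Then*
$$\widehat\gamma-\gamma^*=\sum_{d=1}^3\frac1{n_d}\sum_{i=1}^{n_d}\{g_d^*(T^*(X_{di}))-\gamma^*\}+o_p(n^{-1/2}), \tag{2.7}$$
*and $\widehat w\,\ell(\gamma^*)\stackrel{d}{\longrightarrow}\chi^2_1$.*

This is proved in Section F. Consequently
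$$\mathcal R_\alpha=\{\gamma:\ \widehat w\,\ell(\gamma)\le\chi^2_{1,1-\alpha}\}$$
is a confidence interval for $\gamma^*$ with asymptotic coverage $1-\alpha$. Expansion (2.7) is also that of the empirical VUS of $T^*$. To first order, nothing is lost by having to learn the optimal marker.

## 3. An illustrative example

Suppose that a panel of tests has three possible profiles, A, B and C. Class 1 shows A or C, class 2 shows A or B, and class 3 shows B or C, each with probability $1/2$. The functions $\eta\cdot g$ for the three profiles are $(g_1+g_2)/2$, $(g_2+g_3)/2$ and $(g_1+g_3)/2$.

The expected stage $\eta_1+2\eta_2+3\eta_3$ orders the profiles as A, C, B, and has VUS $1/4$. It violates (2.2), because $g_1+g_3$ equals $1/4$ where C is placed and $5/8$ at either end of the scale.

Now put a random half of the C subjects first, then A, then B, and then the remaining C subjects. Within each block the order is random. On the first two blocks, (2.1) gives the following values.

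| Block | $a$ | $c$ | $g_1$ | $g_2$ | $g_3$ |
|---|---|---|---|---|---|
| C, $0\le s\le\frac14$ | $s$ | $1-s$ | $\frac58$ | $s(1-s)$ | $0$ |
| A, $0\le s\le\frac12$ | $\frac14+s$ | $\frac34$ | $\frac58-\frac{3s}4$ | $\frac3{16}+\frac{3s}4$ | $\frac s4+\frac{s^2}2$ |

The last two blocks are mirror images of these, with classes 1 and 3 exchanged. Hence:

- $g_1+g_2\le13/16$, with equality on A;
- $g_2+g_3\le13/16$, with equality on B;
- $g_1+g_3\le5/8$, with equality on both C blocks.

So (2.2) holds, and Theorem 2.1 gives $\gamma^*=\Lambda/3=3/8$. This is one and a half times the VUS of the expected stage.

## 4. Discussion

We have characterized the markers that maximize the VUS, for arbitrary class distributions, and shown how to compute them, estimate them and make inference on their accuracy. Three further points deserve comment.

**Umbrella and tree orderings.** Suppose that there are $M$ classes, and that the criterion is the probability that each of $M-1$ scores falls on a prescribed side of the score from a reference class. The umbrella volume of Nakas and Alonzo (2007) is an example. The argument of Section A then has one ratio for each non-reference class, and gives the lower bound $MV(F)^{1-1/M}V(F')^{1/M}$. Parts (i) and (ii) of Theorem 2.1 follow as before, with upper bound $(\Lambda/M)^M/\gamma^{M-1}$.

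**Four ordered classes.** For four fully ordered classes, the analogue of Lemma 2.2 is false. On $[0,1]$, let $a(t)=1/\max(1-t,\varepsilon)$ and $c(t)=1/\max(t,\varepsilon)$. Take atomless $F_1,F_4$ with $F_1(-\infty,t)=a(t)$ and $F_4(t,\infty)=c(t)$ on $[0,1]$, and let $dF_2=dt/a$ and $dF_3=dt/c$ be supported there. Then $V(F)=1/2$, the placement functions $g_2,g_3$ are at most $1$, and $g_1,g_4$ are at most $1/3+o(1)$ as $\varepsilon\to0$.

Let $F'$ consist of perfectly separated classes of masses $3,1,1,3$, so that $V(F')=9$. For every $\tau$, the left side of the analogue of (2.4) is at most $4+o(1)$. The right side is $4V(F)^{3/4}V(F')^{1/4}=4(9/8)^{1/4}>4$. We do not know whether condition (2.2) nevertheless remains sufficient for four classes.

**Finite samples.** The coverage in Theorem 2.6 is asymptotic, and we report no simulations. The grid size and numerical accuracy in Section 2.4 were chosen to keep the proof short. We do not claim that the term $n^{-4/7}$ is best possible.

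## Supplementary Materials

### A. Proof of Lemma 2.2

Write $V=V(F)$ and $V'=V(F')$. Primes denote quantities computed from $F'$. Define
$$N(t)=\frac1V\int_{-\infty}^t ac\,dF_2,\qquad q(r)=\inf\{t\in[-\infty,\infty]:N(t)\ge r\},\quad 0\le r\le1 .$$
Since $N$ is a continuous distribution function, $q$ is strictly increasing and $N(q(r))=r$. Also, $q$ carries Lebesgue measure to $dN$. So for every measurable $f\ge0$,
$$\int_{\{ac>0\}}f\,dF_2=V\int_0^1\frac{f(q(r))}{a(q(r))\,c(q(r))}\,dr. \tag{A.1}$$
The same holds for $F'$. Take $\tau=q\circ N'$, and set
$$A(r)=\frac{a'(q'(r))}{a(q(r))},\qquad B(r)=\frac{c'(q'(r))}{c(q(r))}.$$
Both ratios are positive and finite for almost every $r$. We bound the three terms of (2.4) in turn.

*Class 1.* We have $\{\tau<q(r)\}=\{N'<r\}=(-\infty,q'(r))$. Fubini's theorem and (A.1) give
$$\int g_1\circ\tau\,dF_1'=\int c(t)\,F_1'\{\tau<t\}\,dF_2(t)\ \ge\ V\int_0^1A\,dr .$$

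*Class 3.* We have $\{\tau>q(r)\}=\{N'>r\}=(q'(r),\infty)$, except for the countably many $r$ that $N'$ takes on an interval. Hence
$$\int g_3\circ\tau\,dF_3'=\int a(t)\,F_3'\{\tau>t\}\,dF_2(t)\ \ge\ V\int_0^1B\,dr .$$

*Class 2.* Since $\tau(q'(r))=q(r)$, formula (A.1) for $F'$ gives
$$\int g_2\circ\tau\,dF_2'\ \ge\ V'\int_0^1\frac{dr}{AB}.$$

By the arithmetic–geometric mean inequality,
$$VA+VB+\frac{V'}{AB}\ \ge\ 3(V^2V')^{1/3}.$$
Integration over $r$ proves (2.4). ∎

We also record the equality case. If $V=V'$ and (2.4) is an equality, then $A=B=1$ almost everywhere, that is,
$$a\circ q=a'\circ q'\quad\text{and}\quad c\circ q=c'\circ q'\quad\text{almost everywhere}. \tag{A.2}$$

### B. Proof of Theorem 2.1

Let $\mathbb E_U$ denote the average over the randomization. Since $dP_d=\eta_d\,d\mu$,
$$3\gamma(T)=\sum_d\int g_d\,dF_d=\int\mathbb E_U\{\eta\cdot g(T)\}\,d\mu\ \le\ \Lambda(T).$$
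Equality holds exactly when (2.2) does.

*The upper bound and sufficiency.* Let $T,T'$ be markers of positive VUS, with laws $F,F'$. By Lemma 2.2,
$$\Lambda(T)\ \ge\ \int\mathbb E_U\{\eta\cdot g(\tau(T'))\}\,d\mu=\sum_d\int g_d\circ\tau\,dF_d'\ \ge\ 3\gamma(T)^{2/3}\gamma(T')^{1/3}. \tag{B.1}$$
Taking the supremum over $T'$ gives (2.3). Under (2.2) we have $\Lambda(T)=3\gamma(T)$, so $\gamma^*\le\gamma(T)$.

*Necessity.* Enumerate the rationals. Let $S_k(x)$ be the first maximizer of $\eta(x)\cdot g(t)$ among the first $k$ rationals, and let $G$ be its triple of laws. Use $S_k$ with probability $s$, and $T$ otherwise. The resulting score has laws $F+s(G-F)$. Breaking its ties cannot lower the probability of a strictly correct order. Since $V$ is trilinear,
$$\gamma^*\ \ge\ V(F+s(G-F))\ \ge\ \gamma(T)+s\Big\{\sum_d\int g_d\,dG_d-3\gamma(T)\Big\}-Cs^2 .$$
As $k\to\infty$, the sum increases to $\Lambda(T)$, by continuity of $g$. Therefore
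$$\gamma^*-\gamma(T)\ \ge\ s\{\Lambda(T)-3\gamma(T)\}-Cs^2\qquad(0\le s\le1). \tag{B.2}$$
This argument also applies to finite class measures, with $C$ depending only on a bound for their masses. If $T$ is optimal, dividing by $s$ and letting $s\to0$ gives $\Lambda(T)=3\gamma(T)$. This completes (i) and (ii).

*Existence.* Let $\nu$ be the image of $\mu$ under $\eta$. Let $\mathcal K$ be the set of measures on $\Delta\times[0,1]$ whose marginals are $\nu$ and three times Lebesgue measure. It is weakly compact.

A standardized marker determines an element $\kappa\in\mathcal K$, namely the joint law of $(\eta(X),T)$ under $\mu$. By disintegration, every $\kappa\in\mathcal K$ arises from a standardized marker that is a function of $(\eta(X),U)$. The class laws are
$$F_d(dt)=\int_\Delta u_d\,\kappa(du,dt).$$

If $\kappa_k\to\kappa$, the class laws converge weakly. Their distribution functions are 3-Lipschitz, so they converge uniformly. By (2.1), the VUS converges and the placement functions converge pointwise. The latter are uniformly Lipschitz, so they too converge uniformly. In particular, the VUS is continuous on $\mathcal K$ and attains its maximum.

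*Uniqueness of the surface.* For $\theta_1,\theta_3>0$, the height of the ROC surface is
$$F_2\{t:\ a(t)\ge\theta_1,\ c(t)\ge\theta_3\}.$$
By (A.1), this height is determined by $V$, $a\circ q$ and $c\circ q$. If $T$ and $T'$ are both optimal, then (B.1) holds with equality throughout. So (A.2) applies, and the two surfaces coincide. ∎

### C. Proof of Theorem 2.3

(i) All coordinates of $\eta$ are positive almost everywhere, so the $P_d$ have the same null sets. For a standardized marker, each $F_d$ is therefore equivalent to Lebesgue measure on $[0,1]$. On that interval $a$, $g_3$ and $N$ are strictly increasing, while $c$ and $g_1$ are strictly decreasing.

Fix a standardized optimal $T$, and let $t^*(u)$ be the smallest maximizer of $u\cdot g(t)$ in $[0,1]$. The function $\varphi$ is convex and positively homogeneous. Its points of non-differentiability form a null cone in $\mathbb R^3$, which meets $\Delta$ in a set of zero area.

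At any other $u$, every maximizer $t$ satisfies $g(t)=\nabla\varphi(u)$. Since $g_3$ is injective on $[0,1]$, the maximizer there is unique. By (2.2), $T=t^*(\eta(X))$ almost surely.

Let $T'$ be another standardized optimal marker. The map $\tau$ is now an increasing homeomorphism of $(0,1)$. Equality in the first step of (B.1) shows that $\tau(T')$ is almost surely a maximizer, so $\tau(T')=T$. Both $T$ and $T'$ are uniform. Hence $\tau$ is the identity on $(0,1)$, and $T'=T$ almost surely.

For monotonicity, take distinct interior points $u,u'$. Put $r_d=u_d/u_2$ and $r'_d=u'_d/u'_2$, and suppose that $r_1'\le r_1$ and $r_3'\ge r_3$. Let $t=t^*(u)$ and $t'=t^*(u')$. Adding the two optimality inequalities gives
$$(r_1'-r_1)\{g_1(t')-g_1(t)\}+(r_3'-r_3)\{g_3(t')-g_3(t)\}\ge0 .$$
If $t'<t$, the left side is negative. So $t'\ge t$.

(ii) The map $x\mapsto(\log(\eta_1/\eta_2),\log(\eta_3/\eta_2))$ is affine and onto $\mathbb R^2$. Hence $\eta(X)$ has a density.

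Suppose that $u_2=0$. As a function of $y=F_2(-\infty,t)$, the quantity $u\cdot g$ has the strictly increasing derivative $u_3a-u_1c$. It is thus strictly convex in $y$, and its maximizers in $[0,1]$ lie in $\{0,1\}$. The only maximizer is $0$ at $u=(1,0,0)$, and it is $1$ at $u=(0,0,1)$.

By compactness and continuity, there is $\varepsilon>0$ such that $t^*(u)\notin[1/3,2/3]$ whenever $u_2<\varepsilon$. For the same reason, $t^*<1/3$ near $(1,0,0)$ and $t^*>2/3$ near $(0,0,1)$.

Let $O=\{x:\eta_2(x)<\varepsilon\}$. This is the preimage, under an affine surjection, of the connected open set $\{(y,z):e^y+e^z>1/\varepsilon-1\}$. So $O$ is open and connected. It contains nonempty open sets on which $T^*<1/3$, and others on which $T^*>2/3$.

Suppose that a continuous function $f$ is optimal. Its standardized version equals $T^*$ almost surely, and so does not depend on the tie-breaking variable. The pooled distribution function $H$ of $f(X)$ therefore has no jumps. Then $H\circ f$ is continuous and equals $T^*$ almost everywhere.

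On $O$, this function takes values below $1/3$ and above $2/3$. It must lie in $(1/3,2/3)$ on a nonempty open subset of $O$. That subset has positive probability, which contradicts the choice of $\varepsilon$.

Finally, the VUS of $\beta\cdot X$ is continuous in $\beta$ on the unit sphere. Its maximum is attained, and is therefore less than $\gamma^*$. ∎

### D. Proof of Theorem 2.4

The arithmetic–geometric mean inequality gives
$$\gamma(T_\pi)\ge\sum_{k=1}^Ka_kb_kc_k\ge e^{L(\pi)}.$$

For the second claim, take an optimal $T$, and put $t_k=q((k+1)/(K+2))$ for $k=0,\dots,K$. Assign level $0$ when $T\le t_0$, level $k$ when $t_{k-1}<T\le t_k$, and level $K+1$ when $T>t_K$. Then $a_k=a(t_{k-1})$ and $c_k=c(t_k)$. With $z=\gamma^*/(K+2)$,
$$z=\int_{t_{k-1}}^{t_k}ac\,dF_2\ \le\ a(t_k)\,c(t_{k-1})\,b_k .$$
The product over $k$ telescopes:
$$\prod_{k=1}^Ka_kb_kc_k\ \ge\ z^K\prod_{k=1}^K\frac{a(t_{k-1})\,c(t_k)}{a(t_k)\,c(t_{k-1})}\ \ge\ z^K a(t_0)\,c(t_K).$$
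Moreover, $a(t_0)\ge\int_{-\infty}^{t_0}ac\,dF_2=z$, and likewise $c(t_K)\ge z$. Since $\gamma^*\ge1/6$,
$$L(\pi)\ \ge\ \log(Kz)+\frac2K\log z\ \ge\ \log\gamma^*-\frac2K-\frac2K\log(6K+12).\qquad∎$$

### E. Proof of Theorem 2.5

Let $\widehat F$ be the triple of laws of $S$ under the working measures. Let $\widehat g$, $\widehat\varphi$ and $\widehat V$ be computed from $\widehat F$. Let $F$ be the true triple of laws of $\widehat T$. These laws are atomless, because every point of $\Delta_m$ has positive working mass.

All total masses are bounded by a constant. So the $\widehat g_d$ have bounded size and variation, and $\widehat\varphi$ is Lipschitz on $\mathbb R^3$ with a bounded constant.

*Step 1: $S$ nearly satisfies (2.2).* The rearrangement in step 4 of the procedure leaves $\widehat F_2$ unchanged. It can only increase $\widehat F_1(-\infty,t)$ and $\widehat F_3(t,\infty)$, so it does not lower $\widehat V$.

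Put $\bar g(u)=\mathbb E_U\,\widehat g(S(u,U))$. Applying (B.2) to the working measures, with $s=n^{-2}$, gives
$$\sum_u\{\widehat\varphi(u)-u\cdot\bar g(u)\}\,\widehat\nu(u)\le Cn^{-2}.$$
The terms are nonnegative and $\widehat\nu(u)\ge1/n$. Hence
$$u\cdot\bar g(u)\ \ge\ \widehat\varphi(u)-C/n\qquad(u\in\Delta_m). \tag{E.1}$$

*Step 2: the difference $D=F-\widehat F$.* For a signed measure $G$, let $\|G\|$ be its total variation, and let $\|G\|_*$ be the supremum of $|G(I)|$ over intervals $I$. Let $\tilde\nu$ be the image of $\mu$ under $v$. Then $D_d=D_d'+D_d''$, where
$$D_d'=\int(\eta_d-v_d)\Pr(S\in\cdot\mid v)\,d\mu,\qquad D_d''=\sum_uu_d\Pr(S\in\cdot\mid u)\,(\tilde\nu-\widehat\nu)(u).$$
Put $e=|v-\eta|$. Clearly
$$\|D_d'\|\le W_0:=\int e\,d\mu,\qquad \|D_d''\|\le W_1:=\sum_u|(\tilde\nu-\widehat\nu)(u)|.$$
There are at most $m^2$ grid points. Conditioning on the first fold, the Cauchy–Schwarz inequality and the binomial variance give $\mathbb EW_1^2\le Cm^2/n$.

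Order the grid points on the line $u_2=j/m$ by $u_3$. Let $Z_j$ be the largest absolute partial sum of $\tilde\nu-\widehat\nu$ along that line. Because of the rearrangement, $u_d\Pr(S<t\mid u)$ is a product of two monotone $[0,1]$-valued functions along the line. Summation by parts gives
$$\|D_d''\|_*\le6W_2,\qquad W_2:=\sum_jZ_j .$$
Condition on the number of observations of each class on line $j$, and apply the Dvoretzky–Kiefer–Wolfowitz inequality. Adding the binomial variance of those numbers and the effect of the extra masses $1/n$, we obtain, given the first fold,
$$\mathbb EZ_j^2\le C\{\tilde\nu(\text{line }j)/n+m^2/n^2\}.$$
There are at most $m$ lines, and $m^3\le Cn$. Hence $\mathbb EW_2^2\le Cm/n$.

*Step 3: expansion of $\gamma(\widehat T)$.* When two coordinates are fixed, the section of $\{t_1<t_2<t_3\}$ is an interval. So, for each $d$,
$$|V(G)|\le\|G_d\|_*\prod_{d'\ne d}\|G_{d'}\|.$$
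Expand $V(\widehat F+D'+D'')$ by trilinearity. With $Y=\sum_d\int\widehat g_d\,dD_d$,
$$|\gamma(\widehat T)-\widehat V-Y|\ \le\ C\{W_0^2+W_2(W_0+W_1)\}. \tag{E.2}$$
Since the $\widehat g_d$ have bounded variation, we also have $|Y|\le C(W_0+W_2)$.

*Step 4: an upper bound for $\gamma^*$.* Put
$$\Gamma=\int\{\widehat\varphi(\eta)-\eta\cdot\bar g(v)\}\,d\mu\ \ge0 .$$
Apply Lemma 2.2 to $\widehat F$ and the true laws of an optimal marker. As in (B.1),
$$3\widehat V^{2/3}(\gamma^*)^{1/3}\ \le\ \int\widehat\varphi(\eta)\,d\mu=\sum_d\int\widehat g_d\,dF_d+\Gamma=3\widehat V+Y+\Gamma .$$

On the event $W_0+6W_2\le1/2$, each working class has mass at least $1/2$. Comparison with a pure-noise marker then gives $\widehat V\ge1/100$. On this event, cubing the last inequality yields
$$\gamma^*\le\widehat V+Y+C(\Gamma+Y^2).$$
The complementary event has probability at most $C\,\mathbb E(W_0^2+W_2^2)$.

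The first-order term $Y$ is the same here as in (E.2), so it cancels. Using Step 2,
$$\mathbb E\{\gamma^*-\gamma(\widehat T)\}\ \le\ C\big(\mathbb E\Gamma+\mathbb EW_0^2+m^{3/2}/n\big). \tag{E.3}$$

*Step 5: bounds for $\Gamma$.* Write $\eta=2v-(2v-\eta)$. Use (E.1), together with the inequality $u\cdot\bar g(v)\le\widehat\varphi(u)$, which holds for all $u\in\mathbb R^3$. This gives
$$\widehat\varphi(\eta)-\eta\cdot\bar g(v)\ \le\ \widehat\varphi(\eta)-2\widehat\varphi(v)+\widehat\varphi(2v-\eta)+C/n. \tag{E.4}$$
The second difference on the right is at most $Ce$. Also, $e\le|\widehat\eta-\eta|+c_0/m$ for an absolute constant $c_0$, and $W_0\le6$. Part (i) now follows from (E.3).

For part (ii), let $h=2\delta_n+2c_0/m$. Where $e>h$, we have $|\widehat\eta-\eta|>\delta_n$ and $e\le2|\widehat\eta-\eta|$. By (2.6),
$$\mathbb E\int e\,\mathrm I(e>h)\,d\mu\le2\delta_n^2,\qquad\text{and hence}\qquad \mathbb EW_0^2\le Ch^2. \tag{E.5}$$

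Where $e\le h$, take a subgradient $\xi$ of $\widehat\varphi$ at $\eta$, and put
$$b(z)=\widehat\varphi(\eta+z)-\widehat\varphi(\eta)-\xi\cdot z .$$
This function is convex and nonnegative. The second difference in (E.4) equals $b(2(v-\eta))-2b(v-\eta)$, so it is at most $b(2(v-\eta))$.

The point $2(v-\eta)$ lies in the hexagon with vertices $\pm hz_1,\pm hz_2,\pm hz_3$, where $z_1=(1,-1,0)$, $z_2=(1,0,-1)$ and $z_3=(0,1,-1)$. On the hexagon, $b$ is at most the sum of its values at the vertices. That sum is
$$\sum_{i=1}^3\{\widehat\varphi(\eta+hz_i)-2\widehat\varphi(\eta)+\widehat\varphi(\eta-hz_i)\}. \tag{E.6}$$

For a convex Lipschitz function $f$ on $\mathbb R$,
$$\int_{\mathbb R}\{f(s+h)-2f(s)+f(s-h)\}\,ds=h^2\{f'(\infty)-f'(-\infty)\}.$$
Apply this identity on each line parallel to $z_i$ that meets $\Delta$. It follows that the integral of (E.6) over $\eta\in\Delta$, with respect to area, is at most $Ch^2$. The density of $\eta(X)$ is bounded, so the integral with respect to $\mu$ is also at most $Ch^2$.

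Together with (E.5), this gives $\mathbb E\Gamma\le C(h^2+1/n)$. Both $m^{-2}$ and $m^{3/2}/n$ are of order $n^{-4/7}$, so (E.3) proves (ii). ∎

### F. Proof of Theorem 2.6

We first show that nearly optimal markers have nearly optimal placement values. If markers $T^{(k)}$, with placement functions $g^{(k)}$, satisfy $\gamma(T^{(k)})\to\gamma^*$, then
$$\int\mathbb E_U\,|g^{(k)}(T^{(k)})-g^*(T^*)|^2\,d\mu\to0. \tag{F.1}$$

Standardizing a marker does not change $g(T)$, so assume that the $T^{(k)}$ are standardized. Let $\kappa_k\in\mathcal K$ be the corresponding measures. By Section B and Theorem 2.3(i), every limit point of $\kappa_k$ is the measure $\kappa^*$ of $T^*$. Thus $\kappa_k\to\kappa^*$, and $g^{(k)}\to g^*$ uniformly.

Given $\varepsilon>0$, choose a continuous $f$ on $\Delta$ with $\int|f-t^*|\,d\nu<\varepsilon$. Then
$$\limsup_k\int|t-t^*(u)|\,d\kappa_k\ \le\ \int|t-f(u)|\,d\kappa^*+\varepsilon\ <\ 2\varepsilon .$$
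So $T^{(k)}\to T^*$ in probability. Since $g^*$ is bounded and continuous, (F.1) follows.

Now fix an evaluation fold, and condition on the other two. The empirical VUS is then a three-sample U-statistic with kernel in $[0,1]$. Let $g$ denote the true placement functions of $\widehat T$. By the Hoeffding decomposition, the empirical VUS equals
$$\gamma(\widehat T)+\sum_d\operatorname*{ave}_i\{g_d(\widehat T_{di})-\gamma(\widehat T)\}+R,$$
where the averages run over the fold. The conditional second moment of $R$ is at most $C/n^2$, whatever the marker.

Theorem 2.5(ii) gives $\gamma^*-\gamma(\widehat T)=o_p(n^{-1/2})$. By (F.1), the $L^2$ distance between $g(\widehat T)$ and $g^*(T^*)$ then tends to zero in probability.

Replace each summand above by $g_d^*(T^*(X_{di}))-\gamma^*$. The resulting error has conditional mean zero and conditional variance $o_p(1/n)$. Averaging over the three folds proves (2.7). Hence
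$$\sqrt n(\widehat\gamma-\gamma^*)\stackrel{d}{\longrightarrow}N(0,\sigma^2),\qquad \sigma^2=\sum_d\rho_d^{-1}\operatorname{Var}\{g_d^*(T_d^*)\}.$$
The function $g_1^*$ is strictly decreasing on $[0,1]$, so $g_1^*(T_1^*)$ is not constant. Therefore $\sigma^2>0$ and $\gamma^*<1$.

An empirical placement value differs from $g_d(\widehat T_{di})$ by $O(1/n)$ in mean square. Together with (F.1), this shows that $s_d^2\to\operatorname{Var}\{g_d^*(T_d^*)\}$ in probability. So $\widehat w\to\gamma^*(1-\gamma^*)/\sigma^2$ in probability. Finally, Taylor's formula gives
$$\ell(\gamma^*)=\frac{n(\widehat\gamma-\gamma^*)^2}{\gamma^*(1-\gamma^*)}+o_p(1),$$
and Slutsky's theorem completes the proof. ∎
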